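\documentclass[a4paper,11pt]{article}
\usepackage[top=30truemm,bottom=30truemm,left=25truemm,right=25truemm]{geometry}
\usepackage{amsthm,mathtools,amsfonts}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newcommand{\tr}{\operatorname{tr}}

\begin{document}

\title{Higher-order discrete Camassa-Holm peakon equations and their sharp error bounds via matrix $LR$ transformations}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The known integrable time-discretizations of the Camassa-Holm (CH) peakon equation are at most first-order accurate. In this paper, we construct explicit discretizations of every even order that are symplectic, keep the exact CH spectrum, cost $O(N)$ operations per step for $N$ peakons, and stay regular at peakon-antipeakon collisions. We prove that their worst position error, over all numbers, signs and spacings of peakons with spectrum in a given interval, equals their worst error for a single peakon. The same order in time holds in $L^2$ for conservative solutions with arbitrary $H^1$ data, before and after wave breaking. We also determine, up to absolute constants, the number of $LR$ steps needed for a prescribed time and accuracy, and show from a determinantal solution that the position bounds are attained asymptotically.
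\end{abstract}

\vspace{1pc}
\noindent{Keywords}: Camassa-Holm equation, peakon, $LR$ transformations, integrable discretization, error bounds

\section{Introduction}
\label{sec:1}

Matrix factorizations connect integrable systems with numerical linear algebra. Symes~\cite{Symes} solved the finite Toda equation by factorizing the exponential of its Lax matrix. Factorizing a linear function instead gives the shifted $LR$ transformation, or discrete Toda equation, which acts on orthogonal polynomials as the Christoffel transformation~\cite{SZ}. General functions lead to further isospectral flows~\cite{WE}, and B\"acklund transformations can themselves be regarded as Hamiltonian flows~\cite{Zullo}. These constructions ensure integrability, but they do not say how far a discrete orbit lies from the continuous one in the physical variables.

We answer this question for the Camassa-Holm (CH) equation~\cite{CH}:
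\begin{equation}\label{eqn:CH}
u_t-u_{xxt}+3uu_x-2u_xu_{xx}-uu_{xxx}=0.
\end{equation}
Its $N$-peakon solutions $u=\sum_{i=1}^Np_i(t)e^{-|x-x_i(t)|}$, where $x_1>\cdots>x_N$, obey the peakon equation:
\begin{equation}\label{eqn:peakon}
\frac{dx_i}{dt}=\frac{\partial H}{\partial p_i},\quad
\frac{dp_i}{dt}=-\frac{\partial H}{\partial x_i},\quad
H\coloneqq\frac12\sum_{i,j=1}^Np_ip_je^{-|x_i-x_j|}.
\end{equation}
Beals et al.~\cite{BSS} solved \eqref{eqn:peakon} using orthogonal polynomials. Amplitudes of opposite signs can blow up in a collision, after which the wave continues as a conservative solution~\cite{BC,EK,HR07}. Convergent approximations of conservative solutions are given in Refs.~\cite{GR,HR08}, and error estimates for smooth solutions in Ref.~\cite{ADM}.

Ragnisco and Bruschi~\cite{RB} found an integrable map related to \eqref{eqn:peakon}. Suris~\cite{Suris} obtained a first-order symplectic discretization with the same Lax matrix as \eqref{eqn:peakon}. Watanabe et al.~\cite{WIT} derived a first-order nonautonomous discretization and, for positive eigenvalues, its determinantal solution and asymptotic behavior. Its invariants depend on the step size, and their second example shows that $e^{x_i}$ can become negative at a collision. The schemes of Refs.~\cite{Suris,WIT} are justified by continuum limits, without global error bounds. For the CH equation with nonzero linear dispersion, Tanaka et al.~\cite{TMO} recently constructed an integrable full discretization whose time step consists of two Miwa shifts.

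In this paper, we associate with a rational function $R$ an explicit map $\Phi_R$ that is regular at collisions. Its building block is Suris's map, rewritten in regular variables and given a complex parameter. Let $x_i^R$ be the positions that $\Phi_R$ produces from the initial data. Our main result is the identity:
\begin{equation}\label{eqn:identity}
\sup|x_i^R-x_i(t)|=\max_{|\sigma|\le M}|\log R(\sigma)-t\sigma|,
\end{equation}
where the supremum is over all $N$, all $i$ and all $N$-peakon data with spectrum in $[-M,M]$. The right-hand side is the worst error for one peakon, so neither interactions nor collisions enlarge it. We prove corresponding bounds for the peak heights and for the wave in $L^2$. Pad\'e approximants then give schemes of every even order, with errors that are independent of $N$ and grow at most linearly in time. For $M=1$, accuracy $\varepsilon$ at time $T\ge1$ is reached in $O(N(T+\log(1/\varepsilon)))$ operations, whereas the schemes of Refs.~\cite{Suris,WIT} need at least $T^2/(2\varepsilon)-T$ steps. We also obtain an error bound for arbitrary $H^1$ data. We know of no earlier scheme for \eqref{eqn:CH} with a proven arbitrary order in time for such data beyond wave breaking.

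The sections are arranged as follows. In Section~\ref{sec:2}, we regularize the peakon equation and solve it by Cholesky factorization. In Section~\ref{sec:3}, we derive the discrete peakon equations. In Section~\ref{sec:4}, we prove the error bounds. In Section~\ref{sec:5}, we find the optimal number of $LR$ steps. In Section~\ref{sec:6}, we compute the asymptotic error from a determinantal solution. Section~\ref{sec:7} contains concluding remarks.

\section{Camassa-Holm peakon equation in regular variables}
\label{sec:2}

In this section, we introduce canonical variables in which $H$ is a polynomial, and identify the resulting flow with the conservative solution of \eqref{eqn:CH}. We write $\|u\|_{H^1}^2=\int(u^2+u_x^2)\,dx$, and use $|\cdot|$ and $\|\cdot\|_F$ for the Euclidean and Frobenius norms.

Let $\mathcal P\coloneqq\frac12e^{-|x|}*(u^2+u_x^2/2)$. A conservative solution is a H\"older continuous function $u$, with $u(\cdot,t)\in H^1(\mathbb R)$ and $t\mapsto u(\cdot,t)$ Lipschitz into $L^2(\mathbb R)$, that satisfies:
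\begin{equation}\label{eqn:weak}
u_t+uu_x+\mathcal P_x=0,\qquad (u_x^2)_t+(uu_x^2)_x=2(u^2-\mathcal P)u_x.
\end{equation}
The first equation holds in $L^2$ for almost every $t$, and the second in the sense of distributions. The initial values are $u_0$ and $(u_0')^2$, respectively.

\begin{proposition}[cf.~\cite{BCZ,BC}]\label{prop:known}
Every $u_0\in H^1(\mathbb R)$ has a unique global conservative solution. If initial data converge in $H^1$, then the solutions converge uniformly on bounded sets of $(x,t)$.
\end{proposition}

We call $(\alpha,\beta)\in\mathbb R^N\times\mathbb R^N$ with $\alpha_1>0$ a state. Its positions and its symmetric semiseparable matrix $S=S(\alpha,\beta)$ are defined by:
\[
y_0\coloneqq0,\quad y_i\coloneqq\alpha_1^2+\cdots+\alpha_i^2,\quad x_i\coloneqq-\log y_i,\quad
S_{ij}\coloneqq\alpha_{\min(i,j)}\beta_{\max(i,j)}.
\]
A collision $x_{j-1}=x_j$ means that $\alpha_j=0$. This is a square-root substitution of Levi-Civita type; see Refs.~\cite{Krynski,Lee} for related regularizations of the CH equation. For $y>0$, we define $\Psi(y)\in\mathbb R^N$ by:
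\[
\Psi_j(y)\coloneqq\frac{\min\{\max(y-y_{j-1},0),\,\alpha_j^2\}}{\alpha_j},\quad j=1,2,\ldots,N,
\]
with $\Psi_j\coloneqq0$ if $\alpha_j=0$. The wave profile and the peak heights of the state are:
\[
u(x)\coloneqq\psi(x)^\top S\psi(x),\quad U_i\coloneqq u(x_i),\quad\text{where }\psi(x)\coloneqq e^{x/2}\Psi(e^{-x}).
\]
Since $|\Psi_j|\le|\alpha_j|$, the profile is jointly continuous in $x$ and the state. Let $I_i$ be the projection onto the first $i$ coordinates. Then $\Psi(y_i)=I_i\alpha$, so that $y_iU_i=\sum_{j\le i}\alpha_j\beta_j(y_{j-1}+y_j)$. Thus all positions and heights are obtained in $O(N)$ operations.

\begin{lemma}\label{lem:variables}
Assume that no $\alpha_j$ vanishes. Set $G_j\coloneqq\beta_j/\alpha_j$, $G_{N+1}\coloneqq0$ and $p_i\coloneqq y_i(G_i-G_{i+1})$. Then:
\begin{equation}\label{eqn:variables}
S=\sum_{i=1}^Np_i\psi(x_i)\psi(x_i)^\top,\quad
u(x)=\sum_{i=1}^Np_ie^{-|x-x_i|},\quad
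\sum_{i=1}^Np_i\,dx_i=-2\sum_{j=1}^N\beta_j\,d\alpha_j.
\end{equation}
Moreover, $S$ has the same eigenvalues as the peakon Lax matrix $(p_ie^{-|x_i-x_j|/2})$, and $\|u\|_{H^1}^2=4H=2\|S\|_F^2$. Any $x_1>\cdots>x_N$ and any real $p_1,\ldots,p_N$ come from a unique state with all $\alpha_j>0$.
\end{lemma}
\begin{proof}
For $a\le b$, the $(a,b)$ entry of the first sum is $\alpha_a\alpha_b\sum_{i\ge b}(G_i-G_{i+1})=\alpha_a\beta_b$. From $\Psi(y)^\top\Psi(y_i)=\min(y,y_i)$, we obtain $\psi(x)^\top\psi(x_i)=e^{-|x-x_i|/2}$. This gives the profile, the eigenvalues and $\tr S^2=2H$. The identity $\langle v,e^{-|\cdot-x_i|}\rangle_{H^1}=2v(x_i)$ gives $\|u\|_{H^1}^2=4H$. Summation by parts yields $\sum_ip_i\,dx_i=-\sum_jG_j\,d(\alpha_j^2)$. Finally, the inverse transformation is $\alpha_j=\sqrt{y_j-y_{j-1}}$ and $\beta_j=\alpha_j\sum_{i\ge j}p_i/y_i$.
\end{proof}

We refer to the eigenvalues $\sigma_1,\ldots,\sigma_N$ of $S$ as the spectrum of the state. Note that $S$ is real symmetric for all signs of the amplitudes. The next lemma shows that $LR$ transformations preserve its form.

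\begin{lemma}\label{lem:similar}
Let $\alpha,\beta\in\mathbb C^N$, and let $L$ be an invertible lower triangular matrix such that $LL^\top$ commutes with $S=S(\alpha,\beta)$. Then $S(L^{-1}\alpha,L^\top\beta)=L^{-1}SL$.
\end{lemma}
\begin{proof}
The matrix $S(\alpha,\beta)$ is the only symmetric matrix that differs from $\alpha\beta^\top$ by a strictly lower triangular matrix. Now $L^{-1}SL=L^{-1}(SLL^\top)L^{-\top}$ is symmetric, and it differs from $(L^{-1}\alpha)(L^\top\beta)^\top$ by $L^{-1}(S-\alpha\beta^\top)L$, which is strictly lower triangular.
\end{proof}

For a function $R(\sigma)$ that is positive on the spectrum of a state, we take the Cholesky factor $L$ with positive diagonal and set:
\begin{equation}\label{eqn:Phi}
\Phi_R(\alpha,\beta)\coloneqq(L^{-1}\alpha,L^\top\beta),\qquad R(S)=LL^\top.
\end{equation}
This is again a state. For symmetric $\Theta$, let $\Theta_-$ be the lower triangular matrix with $\Theta_-+\Theta_-^\top=\Theta$. The standard factorization method takes the following form.

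\begin{proposition}[cf.~\cite{Suris,Symes,WE}]\label{prop:flow}
The maps $\Phi_R$ preserve the spectrum, and $\Phi_{R_2}\circ\Phi_{R_1}=\Phi_{R_1R_2}$. Let $f=F'$ be real analytic on an open interval containing the spectrum. Then $s\mapsto\Phi_{e^{sf}}$ is the Hamiltonian flow of $\tr F(S)$, with coordinates $\alpha$ and momenta $-2\beta$. It is real analytic for all $s\in\mathbb R$, and satisfies:
\begin{equation}\label{eqn:flow}
\dot\alpha=-\Theta_-\alpha,\quad\dot\beta=\Theta_-^\top\beta,\quad\dot S=S\Theta_--\Theta_-S,\qquad\Theta=f(S).
\end{equation}
\end{proposition}
\begin{proof}
The spectrum is preserved by Lemma~\ref{lem:similar}. If $R_1(S)=L_1L_1^\top$ and $R_2(L_1^{-1}SL_1)=L_2L_2^\top$, then $(L_1L_2)(L_1L_2)^\top=R_2(S)R_1(S)$. This proves the composition law. The Cholesky factor of $e^{sf(S)}$ is analytic in $s$, and its derivative at $s=0$ is $\Theta_-$. Together with the composition law, this gives \eqref{eqn:flow}. Since $d\tr F(S)=\tr(\Theta\,dS)=2(d\beta)^\top\Theta_-\alpha+2\beta^\top\Theta_-\,d\alpha$, the first two equations are Hamilton's equations.
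\end{proof}

The choice $f(\sigma)=\sigma$ continues \eqref{eqn:peakon} through all collisions.

\begin{proposition}\label{prop:conservative}
If no $\alpha_j$ vanishes initially, then the profile $u(\cdot,t)$ of $\Phi_{e^{t\sigma}}(\alpha,\beta)$ is the conservative solution of \eqref{eqn:CH}.
\end{proposition}
\begin{proof}
By analyticity, collision times are isolated. Between them, $(x_i,p_i)$ solves \eqref{eqn:peakon}, so the first equation of \eqref{eqn:weak} holds. The second follows by differentiation away from the peaks. The peaks contribute no jump terms because they move with velocity $u$. Outside collision times $\|u\|_{H^1}=\sqrt2\|S\|_F$ is constant, and hence $u_t$ is bounded in $L^2$. As $u$ is continuous, it is bounded in $H^1$ and Lipschitz into $L^2$ for all $t$, and therefore H\"older continuous.

It remains to show that $u_x^2\,dx$ has the same weak limit from both sides of a collision time. On $(x_j,x_{j-1})$, with $x_0=\infty$, we have $u-u_x=2G_je^{-x}$, and for $x<x_N$ we have $u_x=u$. Thus $u_x$ converges boundedly on the intervals that do not collapse. On a collapsing interval, integration of $(u-u_x)^2$ gives:
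\[
\int_{x_j}^{x_{j-1}}(u^2+u_x^2)\,dx=2\beta_j^2(y_{j-1}+y_j)+U_{j-1}^2-U_j^2.
\]
The right-hand side is continuous in $t$, so both limits have the same point mass at $x_j$.
\end{proof}

\section{$LR$ transformations and higher-order discrete peakon equations}
\label{sec:3}

In this section, we express $\Phi_R$ by recursion formulas when $R$ is rational, and then choose $R$ to approximate the exponential function.

For $\delta\in\mathbb C$, we define the forward sweep $(\alpha,\beta)\mapsto(\tilde\alpha,\tilde\beta)$ by computing, for $i=1,2,\ldots,N$:
\begin{equation}\label{eqn:forward}
\left\{\begin{aligned}
&w_i=\alpha_i-\delta\beta_i\sum_{j<i}\tilde\alpha_j^2,\qquad d_i^2=1+\delta\beta_iw_i,\\
&\tilde\alpha_i=\frac{w_i}{d_i},\qquad\tilde\beta_i=d_i\beta_i+\delta\tilde\alpha_i\sum_{j>i}\beta_j^2,
\end{aligned}\right.
\end{equation}
and the backward sweep by computing, for $i=N,N-1,\ldots,1$:
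\begin{equation}\label{eqn:backward}
\left\{\begin{aligned}
&w_i=\beta_i-\delta\alpha_i\sum_{j>i}\tilde\beta_j^2,\qquad d_i^2=1+\delta\alpha_iw_i,\\
&\tilde\beta_i=\frac{w_i}{d_i},\qquad\tilde\alpha_i=d_i\alpha_i+\delta\tilde\beta_i\sum_{j<i}\alpha_j^2.
\end{aligned}\right.
\end{equation}
With running sums, a sweep takes $O(N)$ arithmetic operations and $N$ square roots. It is a Cholesky $LR$ step for a diagonal-plus-semiseparable matrix, a class for which linear-cost steps were studied by Plestenjak et al.~\cite{PVV}.

\begin{lemma}\label{lem:sweep}
Let $\alpha,\beta\in\mathbb C^N$, and assume that all leading principal minors of $I+\delta S$ are nonzero. Then no $d_i$ in \eqref{eqn:forward} vanishes. For any choice of the square roots, $(\tilde\alpha,\tilde\beta)=(L^{-1}\alpha,L^\top\beta)$, where $L$ is lower triangular with diagonal entries $d_i$ and $LL^\top=I+\delta S$.
\end{lemma}
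\begin{proof}
Set $L_{ii}\coloneqq d_i$ and $L_{ji}\coloneqq\delta\beta_j\tilde\alpha_i$ for $j>i$. The formulas for $\tilde\alpha_i$ and $\tilde\beta_i$ state that $(L\tilde\alpha)_i=\alpha_i$ and $\tilde\beta_i=(L^\top\beta)_i$. Moreover:
\[
(LL^\top)_{ii}=d_i^2+\delta^2\beta_i^2\sum_{j<i}\tilde\alpha_j^2=1+\delta\alpha_i\beta_i,\qquad
(LL^\top)_{ji}=\delta\beta_j(L\tilde\alpha)_i=\delta\alpha_i\beta_j\quad(j>i).
\]
If $d_1,\ldots,d_{i-1}$ are nonzero, the leading $i$-by-$i$ block of $L$ is defined, and these identities show that $(d_1\cdots d_i)^2$ is the $i$th leading minor. Hence $d_i\ne0$ by induction.
\end{proof}

From now on, $M>0$ is a number such that the spectrum lies in $[-M,M]$. By Lemma~\ref{lem:variables}, any $M\ge\|u_0\|_{H^1}/\sqrt2$ will do. We call a real rational function $R$ admissible if $R(0)=1$ and $R$ has no zero or pole in $[-M,M]$. We denote by $\nu(R)$ the total number of its finite zeros and poles, counted with multiplicity.

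\begin{theorem}\label{thm:map}
Let $R$ be admissible. Then $\Phi_R$ is symplectic, preserves the spectrum and commutes with the peakon flow. It is computed by $\nu(R)$ sweeps: a forward sweep for each factor $1+\delta\sigma$ of the numerator, and a backward sweep for each such factor of the denominator, with conjugate factors taken consecutively. No division by zero occurs for any state with spectrum in $[-M,M]$, including states at a collision.
\end{theorem}
\begin{proof}
The first statement is Proposition~\ref{prop:flow} with $f=\log R$. By the composition law, it suffices to treat one real factor or one conjugate pair.

A real factor $1+\delta\sigma$ is positive on $[-M,M]$, so $I+\delta S$ is positive definite. Lemma~\ref{lem:sweep} with $d_i>0$ gives $\Phi_{1+\delta\sigma}$.

If $\delta$ is not real, the leading minors of $I+\delta S$ are nonzero because the leading blocks of $S$ have real eigenvalues. The first sweep thus gives $I+\delta S=LL^\top$ and $\tilde S=L^{-1}SL$. We have:
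\[
I+\bar\delta\tilde S=L^{-1}CL^{-\top},\qquad C\coloneqq(I+\bar\delta S)(I+\delta S),
\]
where $C$ is real and positive definite. Hence the leading minors of $I+\bar\delta\tilde S$ are nonzero too. The second sweep gives a factor $L'$ with diagonal entries $d_i'$ and $(LL')(LL')^\top=C$. Each $(d_id_i')^2$ is a ratio of leading minors of $C$, so we can choose the sign of $d_i'$ to make $d_id_i'>0$. A factorization of this kind is determined by its diagonal. Therefore $LL'$ is the real Cholesky factor of $C$, as required.

Exchanging $\alpha$ and $\beta$ and reversing the indices turns \eqref{eqn:forward} into \eqref{eqn:backward}, and reverses the rows and columns of $S$. Thus the backward sweeps for a real linear or quadratic factor $g$ give $(B^\top\alpha,B^{-1}\beta)$, where $g(S)=BB^\top$ and $B$ is upper triangular with positive diagonal. Since $B^{-\top}$ is the Cholesky factor of $g(S)^{-1}$, this is $\Phi_{1/g}(\alpha,\beta)$.
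\end{proof}

For real $\delta$, the map $\Phi_{1+\delta\sigma}$ has the interpolating Hamiltonian found by Suris~\cite{Suris}, so it is his map in the variables $(\alpha,\beta)$. To raise the order, we use the diagonal Pad\'e approximants of $e^z$:
\[
r_m(z)\coloneqq\frac{P_m(z)}{P_m(-z)},\qquad
P_m(z)\coloneqq\sum_{j=0}^m\binom mj\frac{(2m-j)!}{(2m)!}z^j=\prod_{j=1}^m(1+\omega_jz).
\]

\begin{lemma}[cf.~\cite{BGM}]\label{lem:Pade}
Let $m\ge1$ and $\gamma_m\coloneqq(m!)^2/((2m)!\,(2m+1)!)$. If $z$ is real and $2\gamma_m|z|^{2m+1}e^{|z|}\le1$, then $P_m(\pm z)>0$ and:
\[
|\log r_m(z)-z|\le2\gamma_m|z|^{2m+1}e^{|z|}.
\]
In particular, $|\log r_m(z)-z|\le6\gamma_m|z|^{2m+1}$ for $|z|\le1$.
\end{lemma}
\begin{proof}
Since $r_m(-z)=1/r_m(z)$, we may assume that $z\ge0$, so that $P_m(z)\ge1$. The classical remainder formula is:
\[
e^zP_m(-z)-P_m(z)=\frac{(-1)^mz^{2m+1}}{(2m)!}\int_0^1e^{sz}s^m(1-s)^m\,ds.
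\]
It gives $|e^zP_m(-z)/P_m(z)-1|\le\gamma_mz^{2m+1}e^z\le1/2$. We conclude from $|\log(1+w)|\le2|w|$ for $|w|\le1/2$. The last statement follows from $\gamma_m\le1/12$.
\end{proof}

For arbitrary step sizes $0<h_n\le h\le1/M$, we define the discrete peakon equation of order $2m$ by:
\begin{equation}\label{eqn:dpeakon}
(\alpha^{(n+1)},\beta^{(n+1)})=\Phi_{r_m(h_n\sigma)}(\alpha^{(n)},\beta^{(n)}),\qquad t_n\coloneqq h_0+\cdots+h_{n-1}.
\end{equation}
One step consists of $m$ forward sweeps with $\delta=\omega_jh_n$ and $m$ backward sweeps with $\delta=-\omega_jh_n$. For $m=1$ we have $\omega_1=1/2$, which corresponds to the time factor used by Tanaka et al.~\cite{TMO}. For $m=2$ we have $\omega_{1,2}=(3\pm\sqrt{-3})/12$. We write $x_i^{(n)}$, $U_i^{(n)}$ and $u^{(n)}$ for the positions, heights and profile at discrete time $n$.

\section{Error bounds independent of the number of peakons}
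\label{sec:4}

In this section, we join the exact state to the discrete state by a curve, and bound the motion of the physical variables along it. The next lemma provides the derivatives. For $\Theta=f(S)$, it is a matrix form of the squared-eigenfunction description of the CH hierarchy; see McKean~\cite{McKean}.

\begin{lemma}\label{lem:variation}
Let a real analytic curve of states, $0\le s\le1$, satisfy:
\[
\dot\alpha=-\Theta_-\alpha,\qquad\dot S=S\Theta_--\Theta_-S+W,
\]
where $\Theta(s)$ and $W(s)$ are continuous and $\Theta$ is symmetric. Then:
\begin{align}
\dot x_i&=\psi(x_i)^\top\Theta\psi(x_i),\label{eqn:xdot}\\
\dot U_i&=\psi(x_i)^\top\bigl[(S-U_iI)(I-2I_i)\Theta+W\bigr]\psi(x_i),\label{eqn:Udot}\\
\dot u(x)&=-2\psi_x(x)^\top S\Theta\psi(x)+\psi(x)^\top W\psi(x),\quad x\ne x_1,\ldots,x_N.\label{eqn:udot}
\end{align}
Moreover, the $L^2$ distance between the profiles at $s=0$ and $s=1$ is at most $\int_0^1\|\dot u\|_{L^2}\,ds$.
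\end{lemma}
\begin{proof}
For a differentiable vector $\Psi$, set $V\coloneqq\dot\Psi+\Theta_-\Psi$. Since $\Psi^\top\Theta_-S\Psi=\Psi^\top S(\Theta-\Theta_-)\Psi$, we have:
\begin{equation}\label{eqn:quadratic}
\frac{d}{ds}(\Psi^\top S\Psi)=2\Psi^\top SV-\Psi^\top S\Theta\Psi+\Psi^\top W\Psi.
\end{equation}
First let $\Psi=I_i\alpha$. As $\Theta_-$ is lower triangular, $\dot\Psi=-I_i\Theta_-\Psi$. Hence $V=(I-I_i)\Theta\Psi$ and $\dot y_i=-\Psi^\top\Theta\Psi$, which proves \eqref{eqn:xdot}. Differentiating $y_iU_i=\Psi^\top S\Psi$, and using \eqref{eqn:quadratic} and $\Psi^\top(I-2I_i)=-\Psi^\top$, we obtain \eqref{eqn:Udot}.

Next let $\Psi=\Psi(y)$, where $y=e^{-x}$ is fixed and $y_{j-1}<y<y_j$. Then $V_i=0$ for $i<j$, and $V_i=(\Theta\Psi)_i$ for $i>j$. To find $V_j$, put $a\coloneqq I_{j-1}\alpha$. We have $\dot y_{j-1}=-a^\top\Theta a$ and $\dot\alpha_j=-(\Theta a)_j-\Theta_{jj}\alpha_j/2$. Differentiating $\alpha_j\Psi_j=y-y_{j-1}$ thus yields:
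\[
\dot\Psi_j=\frac{a^\top\Theta\Psi}{\alpha_j}+\frac12\Theta_{jj}\Psi_j,\qquad
V_j=\frac{a^\top\Theta\Psi}{\alpha_j}+(\Theta\Psi)_j.
\]
Since $(S\Psi)_i=\beta_iy$ for $i\ge j$, it follows that:
\[
\Psi^\top SV=y\Bigl(\frac{\beta_j}{\alpha_j}\sum_{i<j}\alpha_i(\Theta\Psi)_i+\sum_{i\ge j}\beta_i(\Theta\Psi)_i\Bigr)
=\frac{y}{\alpha_j}(S\Theta\Psi)_j=y\,\Psi'(y)^\top S\Theta\Psi.
\]
The outer equality also holds for $y>y_N$, where $V=\Psi'=0$. We divide \eqref{eqn:quadratic} by $y$ and use:
\begin{equation}\label{eqn:psix}
\psi_x-\tfrac12\psi=-\sqrt y\,\Psi'(y)
\end{equation}
to obtain \eqref{eqn:udot}.

By analyticity, for all but at most $N$ values of $x$, the equations $x_i(s)=x$ have only finitely many solutions in $[0,1]$. For such $x$, the value $u(x)$ is continuous in $s$, and continuously differentiable outside a finite set. Its change is therefore at most $\int_0^1|\dot u(x)|\,ds$. Minkowski's inequality completes the proof.
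\end{proof}

The estimates that we need for $\psi$ involve neither $N$ nor the gaps between the peakons.

\begin{lemma}\label{lem:psi}
For every state and every real $N$-by-$N$ matrix $A$, it holds that:
\[
|\psi(x_i)|=1,\quad|\psi(x)|\le1,\quad\|\psi^\top A\psi\|_{H^1}\le\sqrt2\,\|A\|_F,\quad\|A\psi_x\|_{L^2}\le\|A\|_F.
\]
\end{lemma}
\begin{proof}
The first equality is $|I_i\alpha|^2=y_i$. In $L^2(0,\infty)$, the functions $\alpha_j^{-1}\mathbf 1_{(y_{j-1},y_j)}$ with $\alpha_j\ne0$ are orthonormal. The corresponding components $\psi_j(x)$ are the coefficients of $\chi_x\coloneqq e^{x/2}\mathbf 1_{(0,e^{-x})}$, and the other components vanish. Since $\langle\chi_x,\chi_{x'}\rangle=e^{-|x-x'|/2}$, Bessel's inequality gives $|\psi(x)|\le1$. For a real test function $\varphi$, Bessel's inequality applied to $\int\varphi(x)\,\chi_x\otimes\chi_x\,dx$ gives:
\[
\Bigl\|\int\varphi\,\psi\psi^\top dx\Bigr\|_F^2\le\iint\varphi(x)\varphi(x')e^{-|x-x'|}\,dx\,dx'=2\|\varphi\|_{H^{-1}}^2.
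\]
Thus $|\int\varphi\,\psi^\top A\psi\,dx|\le\sqrt2\|A\|_F\|\varphi\|_{H^{-1}}$, and the third estimate follows by duality. Finally, $\psi$ vanishes at $\pm\infty$, so \eqref{eqn:psix} yields:
\[
\|A\psi_x\|_{L^2}^2+\frac14\|A\psi\|_{L^2}^2=\int_0^\infty|A\Psi'(y)|^2\,dy\le\|A\|_F^2.\qedhere
\]
\end{proof}

We can now prove the main theorem. The superscript $R$ marks the quantities obtained by applying $\Phi_R$ to the initial state.

\begin{theorem}\label{thm:main}
Take $N$-peakon data with distinct positions and arbitrary real amplitudes. Let $R$ be positive on the spectrum, let $t\in\mathbb R$, and set $\varepsilon_k\coloneqq\log R(\sigma_k)-t\sigma_k$. Then the conservative solution satisfies, for $i=1,2,\ldots,N$:
\begin{gather}
\min_k\varepsilon_k\le x_i^R-x_i(t)\le\max_k\varepsilon_k,\label{eqn:position}\\
|U_i^R-U_i(t)|\le\frac14\bigl(\max_k\sigma_k-\min_k\sigma_k\bigr)\bigl(\max_k\varepsilon_k-\min_k\varepsilon_k\bigr),\label{eqn:height}\\
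\|u^R-u(\cdot,t)\|_{L^2}^2\le2\sum_{k=1}^N\sigma_k^2\varepsilon_k^2.\label{eqn:profile}
\end{gather}
In particular, the identity \eqref{eqn:identity} holds for every admissible $R$.
\end{theorem}
\begin{proof}
Choose a real polynomial $f$ with $f(\sigma_k)=\varepsilon_k$. By Propositions~\ref{prop:flow} and~\ref{prop:conservative}, the curve $s\mapsto\Phi_{e^{sf}}\circ\Phi_{e^{t\sigma}}(\alpha,\beta)$ joins the exact state at $s=0$ to $\Phi_R(\alpha,\beta)$ at $s=1$. Lemma~\ref{lem:variation} applies with $W=0$ and $\Theta=f(S)$, whose eigenvalues are $\varepsilon_1,\ldots,\varepsilon_N$ for every $s$.

By \eqref{eqn:xdot}, $\dot x_i$ is a Rayleigh quotient of $\Theta$. Integration gives \eqref{eqn:position}.

Write $\psi=\psi(x_i)$. Since $(I-2I_i)\psi=-\psi$ and $\psi^\top(S-U_iI)\psi=0$, we may replace $\Theta$ in \eqref{eqn:Udot} with $\Theta-cI$ for any real $c$. The matrix $I-2I_i$ is orthogonal, and $c'=U_i$ minimizes $|(S-c'I)\psi|$. Hence $|\dot U_i|\le|(S-c'I)\psi|\,|(\Theta-cI)\psi|$ for all real $c$ and $c'$. Taking the midpoints of the two spectral ranges gives \eqref{eqn:height}.

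Since $S\Theta$ is symmetric, \eqref{eqn:udot} reads $\dot u=-(\psi^\top S\Theta\psi)_x$. Lemma~\ref{lem:psi} gives $\|\dot u\|_{L^2}\le\sqrt2\|S\Theta\|_F$, which proves \eqref{eqn:profile}.

Finally, \eqref{eqn:position} is an equality for a single peakon, whose spectrum is its amplitude. This proves \eqref{eqn:identity}.
\end{proof}

After $n$ steps, \eqref{eqn:dpeakon} has applied $\Phi_{R_n}$ with $R_n(\sigma)\coloneqq\prod_{\ell<n}r_m(h_\ell\sigma)$. Combining Theorem~\ref{thm:main} with Lemma~\ref{lem:Pade} and $2\sum_k\sigma_k^2=\|u_0\|_{H^1}^2$, we obtain its global error.

\begin{theorem}\label{thm:order}
For any $N$-peakon data $u_0$ with spectrum in $[-M,M]$, the solution to \eqref{eqn:dpeakon} satisfies, for all $i$ and $n$:
\[
|x_i^{(n)}-x_i(t_n)|\le E_n,\quad|U_i^{(n)}-U_i(t_n)|\le ME_n,\quad\|u^{(n)}-u(\cdot,t_n)\|_{L^2}\le\|u_0\|_{H^1}E_n,
\]
where:
\[
E_n\coloneqq6\gamma_m\sum_{\ell=0}^{n-1}(Mh_\ell)^{2m+1}\le6\gamma_mMt_n(Mh)^{2m}.
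\]
\end{theorem}
\noindent
Variable steps can remove the growth in time. For $h_\ell=h/\sqrt{\ell+1}$, we have $t_n\to\infty$ and $E_n\le18\gamma_m(Mh)^{2m+1}$ for all $n$.

To treat general data, we need a stability estimate. Lipschitz estimates in adapted metrics are due to Bressan and Fonte~\cite{BF} and Grunert et al.~\cite{GHR}. Lemma~\ref{lem:variation} gives a short proof of an explicit $L^2$ version.

\begin{lemma}\label{lem:stability}
Let $u$ and $v$ be conservative solutions with $\|u_0\|_{H^1},\|v_0\|_{H^1}\le\sqrt2M$. Then, for $t\ge0$:
\[
\|u(\cdot,t)-v(\cdot,t)\|_{L^2}\le\sqrt2\,e^{Mt}\|u_0-v_0\|_{H^1}.
\]
\end{lemma}
\begin{proof}
First let $u_0$ and $v_0$ be multipeakons. After adding peakons of zero amplitude, their states are $(\alpha,\beta^0)$ and $(\alpha,\beta^1)$ with a common $\alpha$. Set $\beta^s\coloneqq(1-s)\beta^0+s\beta^1$, $S_s\coloneqq S(\alpha,\beta^s)$ and $D\coloneqq S_1-S_0$. The matrix and the profile are linear in $\beta$. Hence Lemma~\ref{lem:variables} gives $\|S_s\|_F\le M$ and $\sqrt2\|D\|_F=\|u_0-v_0\|_{H^1}$.

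Let $e^{tS_s}=LL^\top$ and $\Theta\coloneqq L^{-1}(\partial_se^{tS_s})L^{-\top}$. Then $L^{-1}\dot L=\Theta_-$, so Lemma~\ref{lem:variation} applies to the curve $\Phi_{e^{t\sigma}}(\alpha,\beta^s)$ with $W=L^{-1}DL$. The matrix $Q\coloneqq e^{-tS_s/2}L$ is orthogonal, and Duhamel's formula gives:
\[
Q\Theta Q^\top=\int_{-t/2}^{t/2}e^{rS_s}De^{-rS_s}\,dr,\qquad QWQ^\top=e^{-tS_s/2}De^{tS_s/2}.
\]
The eigenvalues of $S_s$ differ by at most $2M$. Comparing entries in its eigenbasis, we find:
\[
\|\Theta\|_F\le\frac{\sinh Mt}{M}\|D\|_F,\qquad\Bigl\|\frac{W+W^\top}2\Bigr\|_F\le\cosh(Mt)\,\|D\|_F.
\]
Equation \eqref{eqn:udot} and Lemma~\ref{lem:psi} now give $\|\dot u\|_{L^2}\le(2\sinh Mt+\sqrt2\cosh Mt)\|D\|_F\le2e^{Mt}\|D\|_F$, as required.

For general data, recall that $\langle v,e^{-|\cdot-x_i|}\rangle_{H^1}=2v(x_i)$. The multipeakon that interpolates $v$ at $x_1,\ldots,x_N$ is therefore an orthogonal projection of $v$ in $H^1$. Interpolation thus increases neither norms nor distances, and it converges along nested node sets with dense union. Proposition~\ref{prop:known} and Fatou's lemma complete the proof.
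\end{proof}

The triangle inequality, Theorem~\ref{thm:order} and Lemma~\ref{lem:stability} give a fully discrete error bound.

\begin{theorem}\label{thm:H1}
Let $u$ be the conservative solution with any nonzero $u_0\in H^1(\mathbb R)$, and let $M=\|u_0\|_{H^1}/\sqrt2$. Start \eqref{eqn:dpeakon} from the multipeakon $u^{(0)}$ that interpolates $u_0$ at any $N$ distinct nodes. Then, for all $n$:
\[
\|u^{(n)}-u(\cdot,t_n)\|_{L^2}\le\sqrt2\,e^{Mt_n}\|u^{(0)}-u_0\|_{H^1}+6\gamma_m\|u_0\|_{H^1}Mt_n(Mh)^{2m}.
\]
\end{theorem}
\noindent
The order $2m$ in time requires no smoothness beyond $H^1$. The only restriction on the step size is $Mh\le1$, which does not involve the nodes.

\section{Optimal number of sweeps}
\label{sec:5}

In this section, we count the sweeps needed to compute all positions at time $T$ with error at most $\varepsilon$. We assume that $\kappa\coloneqq MT\ge1$ and $0<\varepsilon<1$.

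We first consider the schemes of Refs.~\cite{Suris,WIT}. Both move a single peakon of amplitude $M$ by $\log(1+Mh_\ell)$ in a step of size $h_\ell$. For $z\ge0$, the function $z-\log(1+z)$ is convex and at least $z^2/(2+2z)$. Hence $n$ positive steps with sum $T$ leave an error of at least $\kappa^2/(2n+2\kappa)$. These schemes therefore need $n\ge\kappa^2/(2\varepsilon)-\kappa$.

Now let $\nu^*$ be the least $\nu(R)$ over admissible $R$ such that $|x_i^R-x_i(T)|\le\varepsilon$ for all $N$, all $i$ and all data with spectrum in $[-M,M]$. By \eqref{eqn:identity}, finding $\nu^*$ is a problem of rational approximation of the exponential function, a classical subject~\cite{Braess}. We need bounds that are uniform in both $\kappa$ and $\varepsilon$, and we prove them directly. The expression $\Gamma$ below is known from polynomial approximation in quantum simulation~\cite{GSLW}.

\begin{theorem}\label{thm:optimal}
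With $\Lambda\coloneqq\log(1/\varepsilon)$, it holds that:
\[
\frac{\Gamma}{24}\le\nu^*\le22\,\Gamma,\qquad\Gamma\coloneqq\kappa+\frac{\Lambda}{\log(e+\Lambda/\kappa)}.
\]
\end{theorem}
\begin{proof}
Put $\zeta\coloneqq\Lambda/\kappa$. For the upper bound, let $q=2m+1$ be the least odd integer with $q\ge e^3\Gamma$, and take $R(\sigma)=r_m(T\sigma)$. Then $\nu(R)\le q-1\le22\Gamma$. From $\log(e+\zeta)\le\sqrt{e+\zeta}$, we obtain:
\[
\frac q\kappa\ge e^3\Bigl(1+\frac{\zeta}{\log(e+\zeta)}\Bigr)\ge\frac{e^3(1+\zeta)}{\sqrt{e+\zeta}}\ge e^2\sqrt{e+\zeta}.
\]
Since $2\gamma_m\le1/q!\le(e/q)^q$ and $\kappa\le q$, it follows that:
\[
2\gamma_m\kappa^qe^\kappa\le(e^2\kappa/q)^q\le(e+\zeta)^{-q/2}\le\varepsilon.
\]
By Lemma~\ref{lem:Pade} and \eqref{eqn:identity}, $R$ is admissible and has the required accuracy.

For the lower bound, let $R$ have the required accuracy, and write $R(z/T)=A(z)/B(z)$ with coprime real polynomials. By \eqref{eqn:identity}, $|\log(A/B)-z|\le\varepsilon$ on $[-\kappa,\kappa]$. Let $m$ be the larger degree and $q\coloneqq2m+1$. As $\varepsilon<\kappa$, we have $m\ge1$ and $q\le3\nu(R)$.

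We first bound $\kappa$. Let $\|\cdot\|_+$ and $\|\cdot\|_-$ be the maximum norms on $[\kappa/2,\kappa]$ and $[-\kappa,-\kappa/2]$. By Chebyshev's growth inequality, these norms of a polynomial of degree at most $m$ differ by a factor of at most $T_m(7)\le14^m$, where $T_m$ is the Chebyshev polynomial. Hence:
\[
e^{\kappa/2-\varepsilon}\|B\|_+\le\|A\|_+\le14^m\|A\|_-\le14^me^{-\kappa/2+\varepsilon}\|B\|_-\le14^{2m}e^{-\kappa/2+\varepsilon}\|B\|_+.
\]
This gives $\kappa\le2+2m\log14\le3q$.

We next bound $\Lambda$. On $[-\kappa,\kappa]$, we have $|B-e^{-z}A|\le2\varepsilon|B|$. Let $z_0$ maximize $|B|$ there, and choose $\eta=\pm\kappa/q$ so that $z_0+q\eta\in[-\kappa,\kappa]$. With the shift $(\mathcal Tg)(z)\coloneqq g(z+\eta)$, we set:
\[
X\coloneqq\frac{\mathcal T-e^{-\eta}}{1-e^{-\eta}},\quad Y\coloneqq\frac{1-\mathcal T}{1-e^{-\eta}},\quad
Z\coloneqq\sum_{j=m+1}^q\binom qjX^jY^{q-j}.
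\]
Here $X+Y=1$, $X^{m+1}(e^{-z}A)=0$ and $Y^{m+1}B=0$. Since $Z$ is divisible by $X^{m+1}$ and $1-Z$ by $Y^{m+1}$, we obtain $B=Z(B-e^{-z}A)$. The operator $Z$ is a polynomial of degree at most $q$ in $\mathcal T$, and the absolute values of its coefficients sum to at most:
\[
\Bigl(\frac{3+e^{-\eta}}{|1-e^{-\eta}|}\Bigr)^q\le\Bigl(3+\frac4{|\eta|}\Bigr)^q\le\Bigl(\frac{13q}\kappa\Bigr)^q.
\]
Evaluation at $z_0$ gives $1\le2\varepsilon(13q/\kappa)^q$. Thus $\zeta\le\xi\log(26\xi)$, where $\xi\coloneqq q/\kappa\ge1/3$. Since $\zeta/\log(e+\zeta)$ increases with $\zeta$ and $\log(26\xi)\ge1$, we have:
\[
\frac{\zeta}{\log(e+\zeta)}\le\frac{\xi\log(26\xi)}{\log(e+\xi)}\le5\xi.
\]
Therefore $\Gamma\le3q+5q\le24\nu(R)$.
\end{proof}

The lower bound uses only single peakons. It therefore applies to the degree of $R$ for any scheme, integrable or not, that moves a peakon of amplitude $p$ by $\log R(p)$ with admissible $R$.

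\section{Hankel determinant solution and asymptotic error}
\label{sec:6}

In this section, we solve the discrete equation in terms of Hankel determinants, and show that both bounds in \eqref{eqn:position} are attained asymptotically. We assume that the initial positions are distinct and the initial amplitudes are nonzero, with arbitrary signs.

By \eqref{eqn:variables}, $S=K\operatorname{diag}(p_i/y_i)K^\top$, where $K$ has the columns $I_i\alpha$. The inverse of $K$ is upper bidiagonal with nonzero entries on both diagonals. Hence $S^{-1}$ is tridiagonal with nonzero off-diagonal entries, and the spectrum consists of nonzero numbers $\sigma_1>\cdots>\sigma_N$. We set $\lambda_k\coloneqq1/\sigma_k$. No eigenvector has a vanishing first component, so there are weights $c_k>0$ with $g(S)_{11}/\alpha_1^2=\sum_kc_kg(\sigma_k)$ for every function $g$. For functions $R_n$ positive on the spectrum, we define:
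\[
\mu_j^{(n)}\coloneqq\sum_{k=1}^Nc_kR_n(\sigma_k)\lambda_k^j,\qquad
\tau_i^{(s,n)}\coloneqq\det\bigl(\mu_{s+a+b}^{(n)}\bigr)_{a,b=0}^{i-1},\qquad\tau_0^{(s,n)}\coloneqq1.
\]
The formula of Beals et al.\ then carries over to the state $\Phi_{R_n}(\alpha,\beta)$.

\begin{proposition}[cf.~\cite{BSS}]\label{prop:Hankel}
The positions of $\Phi_{R_n}(\alpha,\beta)$ are given by:
\[
x_i^{(n)}=\log\frac{\tau_i^{(0,n)}}{\tau_{i-1}^{(2,n)}},\quad i=1,2,\ldots,N.
\]
\end{proposition}
\begin{proof}
Let $R_n(S)=LL^\top$, and mark the new state with tildes. From $g(\tilde S)=L^{-1}g(S)R_n(S)L^{-\top}$ and $\tilde\alpha_1=\alpha_1/L_{11}$, we see that its weights are $c_kR_n(\sigma_k)$. The matrix $J\coloneqq\tilde S^{-1}=L^{-1}S^{-1}L$ is symmetric and lower Hessenberg with a nonzero superdiagonal, so it is tridiagonal. Define polynomials $\phi_0\coloneqq\tilde\alpha_1,\phi_1,\ldots,\phi_{N-1}$ by the first $N-1$ rows of $J\phi=z\phi$. They satisfy $\phi_{i-1}(J)\mathbf e_1=\tilde\alpha_1\mathbf e_i$ for the standard unit vectors, and are thus orthonormal for the weights $c_kR_n(\sigma_k)$ at $\lambda_k$.

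Since $\tilde S\mathbf e_N=\tilde\beta_N\tilde\alpha$, the first $N-1$ entries of $J\tilde\alpha$ vanish. Hence $\tilde\alpha_i=\phi_{i-1}(0)$ and $\tilde y_i=\sum_{j<i}\phi_j(0)^2$. By orthonormality, this sum is the upper left entry of the inverse of $(\mu_{a+b}^{(n)})_{a,b=0}^{i-1}$. Cramer's rule gives $\tilde y_i=\tau_{i-1}^{(2,n)}/\tau_i^{(0,n)}$.
\end{proof}

Expanding the determinants, as Watanabe et al.~\cite{WIT} did for positive eigenvalues, we obtain the asymptotic error.

\begin{theorem}\label{thm:asymptotic}
Assume that $t_n\to\infty$ and $R_n(\sigma_k)/R_n(\sigma_{k+1})\to\infty$ for $k=1,2,\ldots,N-1$. Then, for $i=1,2,\ldots,N$, as $n\to\infty$:
\[
\left\{\begin{aligned}
&p_i^{(n)}=\sigma_i+o(1),\\
&x_i^{(n)}=\log\Bigl[c_iR_n(\sigma_i)\prod_{k<i}\Bigl(1-\frac{\sigma_k}{\sigma_i}\Bigr)^2\Bigr]+o(1),\\
&x_i^{(n)}-x_i(t_n)=\log R_n(\sigma_i)-t_n\sigma_i+o(1).
\end{aligned}\right.
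\]
\end{theorem}
\begin{proof}
The Cauchy-Binet formula gives:
\[
\tau_i^{(s,n)}=\sum_{k_1<\cdots<k_i}\ \prod_{a=1}^ic_{k_a}R_n(\sigma_{k_a})\lambda_{k_a}^s\prod_{a<b}(\lambda_{k_a}-\lambda_{k_b})^2.
\]
For $s=0$ and $s=2$, all terms are positive, and the term with $(k_1,\ldots,k_i)=(1,\ldots,i)$ dominates. Proposition~\ref{prop:Hankel} then gives the second formula. Subtracting the same formula for $e^{t_n\sigma}$ in place of $R_n$ gives the third.

By \eqref{eqn:xdot} with $\Theta=S$, the height $U_i^{(n)}$ is the derivative of $x_i^{(n)}$ at $t=0$ when $R_n$ is replaced with $R_ne^{t\sigma}$. The corresponding derivative of $\log\tau_i^{(s,n)}$ is a weighted mean of the sums $\sigma_{k_1}+\cdots+\sigma_{k_i}$, and tends to $\sigma_1+\cdots+\sigma_i$. Thus $U_i^{(n)}\to\sigma_i$. All gaps tend to infinity, so the matrix $(e^{-|x_i^{(n)}-x_j^{(n)}|})$, which maps amplitudes to heights, tends to $I$. This proves the first formula.
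\end{proof}

For \eqref{eqn:dpeakon}, the assumption holds whenever $\sum_nh_n=\infty$ and $h$ is so small that $(\log r_m)'\ge1/2$ on $[-Mh,Mh]$. The step sizes need not converge. The error of the $i$th peakon is then asymptotically the number $\varepsilon_i$ of Theorem~\ref{thm:main}, so neither side of \eqref{eqn:position} can be improved for any such initial data.

\section{Concluding remarks}
\label{sec:7}

We first wrote the CH peakon equation in canonical variables that remain finite at collisions. Composing $LR$ transformations in these variables, we obtained explicit nonautonomous discretizations of every even order that preserve the symplectic form and the exact spectrum. We then showed that the worst position error for any number of peakons and antipeakons is that of a single peakon. The accompanying $L^2$ bound gave the full order in time for all $H^1$ data. Finally, we determined the optimal number of sweeps up to absolute constants, and computed the asymptotic error of each peakon.

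All statements concern exact arithmetic, and a rounding error analysis of the sweeps is left for future work. The lower bound in Theorem~\ref{thm:optimal} applies to schemes with a rational one-peakon multiplier, not to arbitrary algorithms. We do not claim that the factor $e^{Mt_n}$ multiplying the interpolation error in Theorem~\ref{thm:H1} is optimal. It would also be interesting to find analogues of \eqref{eqn:identity} for the Degasperis-Procesi and Novikov peakon equations, whose spectral problems are not self-adjoint.

\end{document}
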